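\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathscr{H}^1}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal compliance networks in higher dimensions]{Absence of loops and Ahlfors regularity for optimal compliance networks in higher dimensions: a blow-up argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

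\begin{document}

\begin{abstract}
We study connected sets minimizing the $p$-compliance in $\R^N$, for $N\ge3$ and $p>N-1$, with the length either penalized or constrained. We prove that minimizers are Ahlfors regular, which answers a question of Bulanyi. Outside a closed set of dimension at most $(N-1)/p$, they consist of $C^{1,\alpha}$ arcs meeting in threes at $120$ degrees. We also prove that minimizers of the constrained problem are trees.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Where should a connected network of supports be placed in a loaded body to make it as stiff as possible? Let $\Omega\subset\R^N$ be open and bounded, and let $f\neq0$ be the load. The \textit{$p$-compliance} of a closed set $\Sigma\subset\overline\Omega$ is
\[
\Cc(\Sigma)=-\min_{v\in W^{1,p}_0(\Omega\setminus\Sigma)}\int_\Omega\Big(\frac1p|\nabla v|^p-fv\Big).
\]
The minimizer $u_\Sigma$ solves $-\Delta_pu_\Sigma=f$ in $\Omega\setminus\Sigma$. We take $N-1<p<\infty$, the range in which curves have positive capacity. Among all continua (compact connected sets) $\Sigma\subset\overline\Omega$, one considers
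\begin{gather}
\min\ \Cc(\Sigma)+\lambda\Hh(\Sigma),\tag{$P^\lambda$}\label{pen}\\
\min\ \{\Cc(\Sigma):\Hh(\Sigma)\le L\},\tag{$P_L$}\label{con}
\end{gather}
with $\lambda,L>0$. Both problems have solutions, see~\cite{Bu2}.

Problem~\eqref{con} was studied by Buttazzo and Santambrogio~\cite{BS} in the plane and by Nayam~\cite{Nay} in any dimension, in the limit $L\to\infty$. The existing regularity theory concerns~\eqref{pen}. For $N=p=2$, Chambolle, Lamboley, Lemenant and Stepanov~\cite{CLLS} proved that minimizers are trees, made locally of finitely many regular curves. For $N=2$ and any $p$, Bulanyi and Lemenant~\cite{BL} obtained absence of loops, Ahlfors regularity (up to the boundary in Lipschitz domains), and $C^{1,\alpha}$ regularity $\Hh$-almost everywhere. Bulanyi~\cite{Bu} extended the first and the last of these results to $N\ge3$. He left Ahlfors regularity open, calling the problem ``very difficult and interesting''. To our knowledge, no bound below $1$ on the dimension of the singular set was known for $N\ge3$, and for~\eqref{con} neither regularity nor absence of loops was known.

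The constrained problem is harder because saved length is worth nothing until it is spent elsewhere. If some deformation changes the compliance to first order, length can be spent at a linear rate. The difficulty is the case where no deformation does. For principal curves and for the average distance problem, the corresponding case was ruled out in~\cite{DF} and~\cite{OKK,OB}, respectively. Here we prove the conclusions directly in that case, by adapting the concentration/blow-up argument with which Machado~\cite{Ma}, building on~\cite{CDM}, excluded loops in the Wasserstein-$\Hh$ problem. That argument blows up at a well-chosen point, finds in the limit a projection onto a line, and improves this model configuration.

\subsection{Contributions and the blow-up argument}

Let $N\ge3$ and $f\in L^q(\Omega)$, $q<\infty$. We treat two cases.
\begin{enumerate}
\item[\underline{Case 1:}] $\Sigma$ solves~\eqref{pen} and $q>\dfrac{Np}{Np-N+1}$, as in~\cite{Bu}.
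\item[\underline{Case 2:}] $\Sigma$ solves~\eqref{con} and $q\ge2$.
\end{enumerate}
No sign condition is imposed on $f$.

\begin{theorem}\label{main}
In either case, suppose that $\Sigma$ has more than one point, and let $\Omega'\subset\Omega$ be compact.
\begin{enumerate}
\item[(i)] $\Sigma$ is a tree: it contains no homeomorphic image of $\mathbb S^1$.
\item[(ii)] There is $C$ such that
\[
r\le\Hh(\Sigma\cap B_r(x))\le Cr\qquad\text{for }x\in\Sigma\cap\Omega',\quad 0<r\le\tfrac12\diam\Sigma.
\]
In Case 1, if $\Omega$ is Lipschitz, this holds for all $x\in\Sigma$, with $C$ independent of the minimizer.
\item[(iii)] There are $\alpha>0$ and a set $K\subset\Sigma\cap\Omega$, closed in $\Omega$ and independent of $\Omega'$, with the following properties. Near each point of $(\Sigma\cap\Omega)\setminus K$, the set $\Sigma$ is either a $C^{1,\alpha}$ arc passing through that point, or three arcs which are $C^{1,\alpha}$ up to that point and meet there at $120$ degrees. For $0<r<1$, the set $K\cap\Omega'$ can be covered by $Cr^{-(N-1)/p}$ balls of radius $r$. In particular,
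\[
\dim_{\mathscr H}K\le\frac{N-1}{p}<1 .
\]
\end{enumerate}
\end{theorem}

In Case 1, item (i) is due to Bulanyi~\cite{Bu}. He also expects minimizers to be finite unions of $C^{1,\alpha}$ curves. We do not prove this: the set $K$ contains all endpoints of $\Sigma$ in $\Omega$, and we do not know whether it is locally finite.

Put $\beta=\frac{p-N+1}{p-1}$, so that the $\beta$-th power of the distance to a line is $p$-harmonic. In this model, opening a gap of length $\eps$ costs about $\eps^{1+\beta}$. Attaching a segment of length $\eps$, as in~\cite{Ma}, gains an amount of the same order. When the first variation vanishes, we obtain a larger gain as follows.
\begin{enumerate}
\item \textbf{Trade caps for segments.} A \textit{cap} is a piece of $\Sigma$ that sticks out of a half-space. Retracting it frees a length $\eps$ at a cost quadratic in $\eps$, and this length can be spent on a segment.
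\item \textbf{Choose a point that receives enough flux.} At such a point a segment gains at least $c\eps^{1+\beta}$. Since $\beta<1$, the blow-ups of $\Sigma$ there have no caps.
\item \textbf{Show that the limit is formed through projections.} After a further rescaling, the state function is a multiple of $\dist(\cdot,\ell)^\beta$ for a line $\ell$. Its flux follows the projection onto $\ell$.
\item \textbf{Construct a better competitor.} Bending the line lowers the energy to second order. Back at the original scale, a length $\eps$ buys a gain $\eps^{1+a}$ with $a<\beta$.
\item \textbf{Open the loop.} This gain exceeds the cost of removing a small ball around a flat non-cut point.
\end{enumerate}
Steps (2) and (4) use $N\ge3$. Attaching segments also gives a growth bound for $u_\Sigma$, from which we derive Ahlfors regularity.

\subsection{Structure of this manuscript}

Section~\ref{s2} contains the estimates that hold for any continuum. Section~\ref{s3} carries out the five steps and proves item (i), and Section~\ref{s4} proves items (ii) and (iii). Three technical proofs are given in Appendix~\ref{app}.

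\section{Preliminaries}\label{s2}

Let $\Sigma\subset\overline\Omega$ be a continuum with $0<\Hh(\Sigma)<\infty$. We write $u=u_\Sigma$ and $\sigma=|\nabla u|^{p-2}\nabla u$, and extend $u$ and $f$ by zero. Set $r_\Sigma=\frac18\min\{1,\diam\Sigma\}$. For $x\in\Sigma$ and $t\le\frac12\diam\Sigma$, the sphere $\partial B_t(x)$ meets $\Sigma$. Hence
\begin{equation}\label{low}
\Hh(\Sigma\cap B_t(x))\ge t .
\end{equation}
Unless stated otherwise, $x\in\Sigma$ and $0<r\le r_\Sigma$. The constants in this section do not depend on $\Sigma$. Closed sets converge in the sense of Kuratowski.

We use the exponents
\[
\gamma=\frac{p-N+1}{p},\qquad\beta=\frac{p-N+1}{p-1},\qquad\kappa=\frac{p-N/q}{p-1}.
\]
We have $p>2$, $\gamma<\beta<1$, $N-p+p\gamma=1$ and $N-p+p\beta=1+\beta$. The assumption on $q$ in Case 1 means $\kappa>\gamma$. In Case 2 we have moreover $\kappa>\beta$ and $q>p'$. Finally, set
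\[
m(x,r)=\sup_{B_r(x)}|u|+r^\kappa,\qquad F(r)=r^{N-p+p\kappa},\qquad E(x,r)=\int_{B_r(x)}|\nabla u|^p+F(r).
\]

\subsection{Estimates on the state function}

We refer to~\cite{HKM,MZ} for the standard theory of the $p$-Laplacian. Test the equation with $\varphi\min\{u^\pm/\delta,1\}$, where $0\le\varphi\in C_c^\infty(\R^N)$, and let $\delta\to0$. This shows that
\[
\int\varphi\,d\mu_\pm=\pm\int_{\{\pm u>0\}}(f\varphi-\sigma\cdot\nabla\varphi)
\]
defines two finite nonnegative measures. Their sum is $\mu=\Delta_p|u|+f\sgn u$. In particular $-\Delta_p|u|\le|f|$ in $\R^N$. Caccioppoli's inequality and the local bound for subsolutions give
\begin{equation}\label{cacc}
E(x,r)\le Cr^{N-p}m(x,2r)^p,\qquad r^{N-p}m(x,r)^p\le Cr^{-p}\int_{B_{2r}(x)}|u|^p+CF(r).
\end{equation}
Taking for $\varphi$ a cut-off function, we also get
\begin{equation}\label{mu}
\mu(B_r(x))\le Cr^{N-p}m(x,4r)^{p-1}.
\end{equation}

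Since $p>N-1$, Morrey's inequality holds on spheres. If a smooth function $\varphi$ vanishes somewhere on $\partial B_t(x)$, then
\begin{equation}\label{sph}
\sup_{\partial B_t(x)}|\varphi|^p\le Ct^{p-N+1}\int_{\partial B_t(x)}|\nabla\varphi|^p .
\end{equation}
In particular, continua satisfy a uniform capacity density condition.

Let $h$ be the $p$-harmonic function in $B_r(x)\setminus\Sigma$ with $h-|u|\in W_0^{1,p}(B_r(x)\setminus\Sigma)$. The maximum principle and Stampacchia's truncation argument, applied to $|u|-h$, give
\begin{equation}\label{maj}
0\le h\le m(x,r),\qquad |u|\le h+Cr^\kappa\qquad\text{in }B_r(x).
\end{equation}
By Maz'ya's boundary estimate~\cite[Chapter 6]{HKM}, $h$ vanishes on $\Sigma\cap B_r(x)$, and the functions $h(x+r\,\cdot)/m(x,r)$ are bounded in $C^{0,\alpha_0}_{\rm loc}(B_1)$. Here $\alpha_0>0$ and the bounds depend only on $N$ and $p$. It follows that $u$ is continuous in $\Omega$ and vanishes on $\Sigma\cap\Omega$.

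\begin{lemma}\label{comp}
Let $S_n\to S$ be closed sets. Let $v_n\in W^{1,p}(B_R)\cap C(B_R)$ be uniformly bounded, vanish on $S_n$, and solve $-\Delta_pv_n=f_n$ in $B_R\setminus S_n$, with $f_n\to0$ in $L^q$. Suppose that $|v_n|\le C\dist(\cdot,S_n)^{s}+o(1)$ on each compact subset of $B_R$, for some $s>0$. Then a subsequence converges locally uniformly, and strongly in $W^{1,p}_{\rm loc}(B_R)$, to a function which vanishes on $S$ and is $p$-harmonic off $S$.
\end{lemma}

\begin{proof}
Away from $S$, both convergences follow from the interior H\"older estimate and the monotonicity of $\Delta_p$. The bound on $|v_n|$ extends uniform convergence across $S$. It also keeps $\{|v_n|\ge\delta\}$ locally away from $S$ for large $n$. Let $\zeta$ be a cut-off function. Testing with $\zeta$ times the truncation of $v_n$ at $\pm\delta$, and using Caccioppoli's inequality, gives $\int_{\{|v_n|<\delta\}}\zeta|\nabla v_n|^p\le C\delta$. Strong convergence follows.
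\end{proof}

By~\eqref{maj}, the lemma applies to $v_n=u(x_n+r_n\,\cdot)/m_n$ whenever $x_n\in\Sigma$, $r_n\to0$, $B_{Rr_n}(x_n)\subset\Omega$, $r_n^\kappa/m_n\to0$, and the $v_n$ are uniformly bounded in $B_R$.

\subsection{Three modifications of a network}

If $\Sigma_1\supset\Sigma$ has state function $u_1$, the uniform convexity of $|\cdot|^p$ gives
\begin{equation}\label{gain}
\Cc(\Sigma)-\Cc(\Sigma_1)\ge c\int(|\nabla u|+|\nabla u_1|)^{p-2}|\nabla(u-u_1)|^2\ge c\int|\nabla(u-u_1)|^p .
\end{equation}

\begin{lemma}[Attaching a segment]\label{spike}
There is a segment $T$ of length $2r$ starting at $x$ such that every closed set $\Sigma_1$ with $\Sigma\cup(T\cap\overline\Omega)\subset\Sigma_1\subset\overline\Omega$ satisfies
\[
r^{N-p}m(x,r)^p\le C\big(\Cc(\Sigma)-\Cc(\Sigma_1)+F(r)\big).
\]
\end{lemma}

\begin{proof}
Let $T=[x,x+2r\omega]$ with $|\omega|=1$. The function $u-u_1$ vanishes on $\Sigma$ and equals $u$ on $T$. Apply~\eqref{sph} to smooth approximations and integrate in $t$. For almost every $\omega$ we obtain
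\[
\int_0^{2r}t^{N-1-p}|u(x+t\omega)|^p\,dt\le C\int|\nabla(u-u_1)|^p .
\]
The average of the left side over $\omega$ is at least $cr^{-p}\int_{B_{2r}(x)}|u|^p$. Choose $\omega$ for which it is at least its average, and use~\eqref{cacc} and~\eqref{gain}.
\end{proof}

For the other two modifications we use duality, as in~\cite{CLLS}. A pair $(\Sigma',\sigma')$ is \textit{admissible} if $\Sigma'\subset\overline\Omega$ is a continuum, $\sigma'\in L^{p'}(\R^N;\R^N)$, and $\int\sigma'\cdot\nabla\varphi=\int f\varphi$ for all $\varphi\in C_c^\infty(\Omega\setminus\Sigma')$. By Young's inequality,
\[
\Cc(\Sigma')\le\I(\sigma'):=\frac1{p'}\int|\sigma'|^{p'},\qquad\text{while}\qquad\Cc(\Sigma)=\I(\sigma).
\]
A \textit{competitor in $B_r(x)$} is a continuum $\Sigma'\subset\overline\Omega$ with $\Sigma'\setminus B_r(x)=\Sigma\setminus B_r(x)$.

\begin{lemma}[Surgery]\label{surg}
For every competitor $\Sigma'$ in $B_r(x)$ there is an admissible pair $(\Sigma',\sigma')$ with $\sigma'=\sigma$ outside $B_{2r}(x)$ and $\int|\sigma'-\sigma|^{p'}\le CE(x,2r)$. In particular $\I(\sigma')\le\I(\sigma)+CE(x,2r)$.
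\end{lemma}

This bound involves only the state function of $\Sigma$. The localization estimates in~\cite{CLLS,Bu} involve that of the competitor.

For a matrix $A$ with operator norm $|A|\le\frac12$ and $\xi\in\R^N$, put $W(A,\xi)=\frac1{p'}|(I+A)\xi|^{p'}\det(I+A)^{1-p'}$. With $n=\xi/|\xi|$, Taylor's formula gives $W=\frac1{p'}|\xi|^{p'}+W_1+W_2+O(|A|^3|\xi|^{p'})$, where
\begin{align*}
W_1(A,\xi)&=|\xi|^{p'}\Big(n\cdot An-\frac{\tr A}p\Big),\\
W_2(A,\xi)&=\frac{|\xi|^{p'}}2\Big[|An|^2-2(n\cdot An)^2+\frac{\tr(A^2)}p+p'\Big(n\cdot An-\frac{\tr A}p\Big)^2\Big].
\end{align*}
For a Lipschitz vector field $X$ with compact support, set
\[
\Lambda(\sigma',X)=\int\Big(W_1(DX,\sigma')-f|\sigma'|^{p'-2}\sigma'\cdot X\Big),\qquad Q(\sigma',X)=\int W_2(DX,\sigma').
\]
We use these only when $q\ge p'$. Both are then continuous in $\sigma'\in L^{p'}$.

\begin{lemma}[Deformation]\label{def}
Let $q\ge p'$, let $X$ be $1$-Lipschitz with compact support in $\Omega$, and let $\Phi_t=\id+tX$ for $|t|\le\frac12$. For every admissible $(\Sigma',\sigma')$ there is an admissible pair $(\Phi_t(\Sigma'),\sigma_t')$ such that $\I(\sigma'_t)-\I(\sigma')$ depends on the pair only through the restriction of $\sigma'$ to $\supp X$. Moreover,
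\begin{equation}\label{first}
\I(\sigma_t')-\I(\sigma')=t\Lambda(\sigma',X)+o(t),
\end{equation}
uniformly for $\sigma'$ in bounded subsets of $L^{p'}$. If $\supp X\subset B_r(x)$ and $E'=\int_{B_r(x)}|\sigma'|^{p'}+F(r)$, then
\begin{equation}\label{second}
\Big|\I(\sigma_t')-\I(\sigma')-t\int W_1(DX,\sigma')-t^2Q(\sigma',X)\Big|\le C|t|^3E'+C|t|\,E'^{\,1/p}F(r)^{1/p'} .
\end{equation}
\end{lemma}

\subsection{Caps and the distance function}

\begin{definition}
A \textit{cap} of a closed set $S$ is a triple $(z,s,e)$, with $z\in S$, $s>0$ and $|e|=1$, such that
\[
e\cdot(y-z)<0\qquad\text{for all }y\in S\text{ with }s\le|y-z|\le2s.
\]
It lies in an open set $O$ if $\overline{B_{2s}(z)}\subset O$. It is an \textit{$\eta$-cap in $B_r(x)$} if it lies in $B_r(x)$, $s\ge\eta r$, and $e\cdot(y-z)\le-\eta r$ for the same points $y$.
\end{definition}

Two facts follow directly from the definition of Kuratowski convergence. If $S_n\to S$ and $S$ has a cap in $B_R$, then for some $\eta>0$ and all large $n$ the set $S_n$ has an $\eta$-cap in $B_R$. If $S_n$ converges to a line and $\eta>0$, then $S_n$ has no $\eta$-cap in $B_1$ for large $n$.

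\begin{lemma}\label{retract}
Suppose that $\Sigma$ has an $\eta$-cap in $B_r(x)$, where we only require $\eta r\le r_\Sigma$. Then there is a $1$-Lipschitz field $X$ with $\supp X\subset B_r(x)$ such that
\[
\Hh((\id+tX)(\Sigma))\le\Hh(\Sigma)-c_\eta tr\qquad\text{for }0\le t\le\tfrac12.
\]
\end{lemma}

\begin{proof}
Let $D$ be the closed ball of radius $r/\eta$ centered at $z-(r/\eta+\eta r/2)e$. It is at distance $\eta r/2$ from $z$, and it contains every $y$ with $|y-z|\le r$ and $e\cdot(y-z)\le-\eta r$. Let $P$ be the projection onto $D$. Let $\zeta$ be the radial cut-off which equals $1$ on $B_s(z)$, vanishes outside $B_{2s}(z)$, and has slope $1/s$ in between.

The field $X=\frac14\zeta(P-\id)$ is $1$-Lipschitz and vanishes on $\Sigma\setminus B_s(z)$. On $B_s(z)$, the map $\id+tX=(1-\frac t4)\id+\frac t4P$ is $1$-Lipschitz. On $B_{\eta r/4}(z)$, the Lipschitz constant of $P$ is at most $(1+\eta^2/4)^{-1}$. We conclude by applying~\eqref{low} to this last ball.
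\end{proof}

The absence of caps is a maximum principle for sets, close to the one studied by White~\cite{Wh}. It makes the $\beta$-th power of the distance a supersolution.

\begin{lemma}\label{distl}
Let $S$ be closed, $d=\dist(\cdot,S)$ and $x\notin S$. Let $y\in S$ be a nearest point, $\rho=|x-y|$ and $n=(x-y)/\rho$. Suppose that $S$ has no cap in some neighborhood of $y$. If $\psi\in C^2$ touches $d$ from below at $x$, then at this point
\[
\nabla\psi=n,\qquad D^2\psi\le\frac{I-n\otimes n}\rho,\qquad \tau\cdot D^2\psi\,\tau\le0\ \text{ for some unit vector }\tau\perp n .
\]
Consequently $\Delta\psi(x)\le(N-2)/\rho$ and $\Delta_p(\psi^\beta)(x)\le0$.
\end{lemma}

\begin{proof}
The first two assertions hold because $\psi$ also touches $|\cdot-y|$ from below. Suppose that $D^2\psi(x)$ is positive definite on $n^\perp$. Let $w\ne0$ be small with $y+w\in S$. Then $d(x+w)\le\rho$, so
\[
0\ge\psi(x+w)-\psi(x)\ge n\cdot w-C(n\cdot w)^2+c|w|^2 .
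\]
This forces $n\cdot w<0$. Thus $(y,s,n)$ is a cap for all small $s$, a contradiction. The last two inequalities follow by taking the trace and using $(p-1)(\beta-1)=2-N$.
\end{proof}

\begin{lemma}\label{barrier}
Let $S\ni0$ be closed, with no cap in $B_1$. Let $h\in C(B_1)$ vanish on $S$, be $p$-harmonic in $B_1\setminus S$, and satisfy $|h|\le1$. Then $|h|\le C_0\dist(\cdot,S)^\beta$ in $B_{1/8}$, with $C_0=C_0(N,p)$.
\end{lemma}

This gives the following decay estimate, which extends the decay at flat points proved in~\cite{Bu}.

\begin{lemma}\label{decay}
For every $b\in(0,\beta)$ there are $\theta\in(0,1)$, $\eta>0$ and $C$ such that, if $\Sigma$ has no $\eta$-cap in $B_{r/4}(x)$, then
\begin{equation}\label{step}
m(x,\theta r)\le\tfrac12\theta^bm(x,r)+Cr^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta<1/32$ with $2C_0(4\theta)^\beta\le\frac12\theta^b$. Let $h$ be the function in~\eqref{maj} for the ball $B_{r/4}(x)$. It suffices to prove that $h\le2C_0(4\theta)^\beta m(x,r/4)$ in $B_{\theta r}(x)$ when $\eta$ is small. Otherwise, take counterexamples with $\eta\to0$, rescale $B_{r/4}(x)$ to $B_1$, and divide $h$ by $m(x,r/4)$. By the uniform H\"older bound, a subsequence converges to a pair $(S,h)$ as in Lemma~\ref{barrier} with $\sup_{B_{4\theta}}h\ge2C_0(4\theta)^\beta$. This contradicts that lemma.
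\end{proof}

We shall iterate~\eqref{step} as follows. Suppose that $b\le\kappa$ and that~\eqref{step} holds along a sequence $r_{k+1}=\theta_kr_k$, with $\theta_k$ in a fixed finite subset of $(0,1)$. The numbers $a_k=r_k^{-b}m(x,r_k)$ satisfy $a_{k+1}\le a_k/2+C$. Hence $m(x,r)\le C(1+a_0)r^b$ for $r\le r_0$.

\subsection{Loops and tree structure}\label{trees}

A \textit{loop} is a set homeomorphic to $\mathbb S^1$. We open loops with the following result.

\begin{lemma}[{\cite[Lemmas 2.3 and 2.5]{Ma}}]\label{noncut}
Let $\Gamma$ be a loop in a continuum $\Sigma$ of finite length. For $\Hh$-a.e.\ $x\in\Gamma$, the sets $(\Sigma-x)/r$ converge to a line as $r\to0$, and there are radii $r_n\to0$ for which $\Sigma\setminus B_{r_n}(x)$ is connected.
\end{lemma}

A continuum of finite length is locally connected, so if it has no loops it is a dendrite. We use three classical properties of dendrites with more than one point, see~\cite[Chapter X]{Nad}. Two points are joined by a unique arc. Every point lies on an arc joining two endpoints. An endpoint has arbitrarily small relatively open neighborhoods $V$ whose boundary is a single point; both $\overline V$ and $\Sigma\setminus V$ are then connected.

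\section{Absence of loops}\label{s3}

From now on $\Sigma$ is a minimizer as in Theorem~\ref{main}, and constants may depend on it. We call $\Sigma$ \textit{degenerate} if we are in Case 2 and $\Lambda(\sigma,X)=0$ for every Lipschitz field $X$ with compact support in $\Omega$. The next proposition bounds the length that a competitor can save.

\begin{proposition}\label{price}
There are $a\in[0,\beta)$, $r_0>0$ and $C$ such that, for $x\in\Sigma$ and $r\le r_0$, every competitor $\Sigma'$ in $B_r(x)$ satisfies
\begin{equation}\label{pr}
\big(\Hh(\Sigma)-\Hh(\Sigma')\big)_+^{1+a}\le CE(x,2r).
\end{equation}
If $\Sigma$ is not degenerate, one can take $a=0$.
\end{proposition}

\begin{proof}[Proof when $\Sigma$ is not degenerate]
Let $\eps=\Hh(\Sigma)-\Hh(\Sigma')>0$ and take $\sigma'$ from Lemma~\ref{surg}. In Case 1, minimality gives $\lambda\eps\le\I(\sigma')-\I(\sigma)\le CE(x,2r)$.

In Case 2, fix a $1$-Lipschitz field $X$ with $\Lambda(\sigma,X)<0$. As $r\to0$, both $\eps$ and $\|\sigma'-\sigma\|_{p'}$ tend to zero, uniformly in $x$ and $\Sigma'$. For $t=\eps/L$ we have $\Hh(\Phi_t(\Sigma'))\le(1+t)(L-\eps)\le L$. Minimality and~\eqref{first} then give, for small $r$,
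\[
\I(\sigma)\le\I(\sigma'_t)\le\I(\sigma')-c\eps\le\I(\sigma)+CE(x,2r)-c\eps.\qedhere
\]
\end{proof}

Until the proof of Proposition~\ref{price} is complete, we assume that $\Sigma$ is degenerate. We set $\kappa_0=\kappa-\beta>0$, so that $F(r)=r^{1+\beta+p\kappa_0}$. If $X$ is $1$-Lipschitz and $\supp X\subset B_r(x)\subset\Omega$, then $\int|fX|^{p'}\le CF(r)$ by H\"older's inequality. Since $\Lambda(\sigma,X)=0$, this gives
\begin{equation}\label{free}
\Big|\int W_1(DX,\sigma)\Big|\le CE(x,r)^{1/p}F(r)^{1/p'} .
\end{equation}

\subsection{Caps are traded for segments}

\begin{lemma}\label{trade}
If $B_r(x)\subset\Omega$ and $\Sigma$ has an $\eta$-cap in $B_r(x)$, then
\[
\rho^{N-p}m(x,\rho)^p\le C_\eta\Big(\frac{\rho^2}{r^2}E(x,r)+F(r)\Big)\qquad\text{for }0<\rho\le r/C_\eta .
\]
\end{lemma}

\begin{proof}
Let $T$ be the segment of length $2\rho$ given by Lemma~\ref{spike}. Let $u_1$ and $\sigma_1$ be the state function and the flux of $\Sigma_1=\Sigma\cup T$. Put $g=\Cc(\Sigma)-\Cc(\Sigma_1)$, $H=E(x,r)+g$ and $F=F(r)$. By~\eqref{gain}, $\int_{B_r(x)}|\nabla u_1|^p\le CH$.

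Take $X$ from Lemma~\ref{retract} and $t=4\rho/(c_\eta r)$. Then $\Hh(\Phi_t(\Sigma_1))\le\Hh(\Sigma)$, so minimality gives $g\le\I((\sigma_1)_t)-\I(\sigma_1)$. Now
\[
W_1(A,\sigma)=|\nabla u|^{p-2}\nabla u\cdot A\nabla u-\tfrac1p|\nabla u|^p\tr A .
\]
Therefore the Cauchy--Schwarz inequality and~\eqref{gain} give
\[
\int|W_1(DX,\sigma_1)-W_1(DX,\sigma)|\le C\int_{B_r(x)}(|\nabla u|+|\nabla u_1|)^{p-1}|\nabla(u-u_1)|\le C\sqrt{Hg}.
\]
Combining this with~\eqref{second} and~\eqref{free}, and using Young's inequality and $t^p\le t^2$, we find
\[
g\le Ct\sqrt{Hg}+Ct^2H+CtH^{1/p}F^{1/p'}\le\tfrac12g+Ct^2H+CF .
\]
For small $t$ this yields $g\le Ct^2E(x,r)+CF$. Lemma~\ref{spike} concludes the proof.
\end{proof}

\begin{lemma}\label{point}
The following assertions hold.
\begin{enumerate}
\item[(i)] For every $b\in(0,\beta)$ and every compact $\Omega'\subset\Omega$, we have $m(x,r)\le Cr^b$ for $x\in\Sigma\cap\Omega'$.
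\item[(ii)] There are at least two points $y\in\Sigma\cap\Omega$ such that, as $r\to0$,
\begin{equation}\label{rates}
m(y,r)=r^{\beta+o(1)},\qquad\Hh(\Sigma\cap B_r(y))=r^{1+o(1)},
\end{equation}
and such that no limit of $(\Sigma-y)/r_n$, with $r_n\to0$, has a cap.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\theta$ and $\eta$ from Lemma~\ref{decay}, and let $r$ be small. If there is no $\eta$-cap in $B_{r/4}(x)$, then~\eqref{step} holds. If there is one, Lemma~\ref{trade} and~\eqref{cacc} give, for small $\theta'$,
\[
m(x,\theta'r)\le C_\eta\,\theta'^{\,(p-N+2)/p}m(x,r)+C_{\eta,\theta'}r^\kappa .
\]
Since $(p-N+2)/p>\beta$, we can fix $\theta'$ so that~\eqref{step} holds with $\theta'$ in place of $\theta$. We conclude by iteration.

(ii) We first show that $\mu(\Sigma\cap\Omega)>0$. In $\Omega$, the measure $\Delta_pu+f=\mu_+-\mu_-+f\mathbf 1_{\{u=0\}}$ is concentrated on $\Sigma$, which is Lebesgue negligible. If $\mu(\Sigma\cap\Omega)=0$, this measure vanishes, so $u=u_\emptyset$. But a short segment on which $u_\emptyset\ne0$ has compliance less than $\Cc(\emptyset)$, by~\eqref{gain}. This contradicts minimality.

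By (i) and~\eqref{mu}, $\mu$ has no atoms in $\Sigma\cap\Omega$. By Besicovitch's differentiation theorem, for $\mu$-a.e.\ $y\in\Sigma\cap\Omega$, and hence for at least two such points, we have for small $r$
\[
r\le\Hh(\Sigma\cap B_r(y))\le C\mu(B_r(y))\le Cr^{N-p}m(y,4r)^{p-1}.
\]
As $N-p+(p-1)\beta=1$, this gives $m(y,r)\ge cr^\beta$. Together with (i), it proves~\eqref{rates}.

If a limit of $(\Sigma-y)/r_n$ had a cap, there would be $\eta>0$ and arbitrarily small $r$ with an $\eta$-cap in $B_r(y)$. Lemma~\ref{trade} with $\rho=r^{1+\kappa_0}$ would then give
\[
c\,r^{(1+\beta)(1+\kappa_0)}\le r^{1+\beta+2\kappa_0+o(1)}+Cr^{1+\beta+p\kappa_0}.
\]
This is impossible for small $r$, because $1+\beta<2<p$.
\end{proof}

\subsection{Localizations and blow-up}

We do not know that $\Sigma$ has a tangent line at the points just chosen. We obtain a line from the maximum principle instead.

\begin{lemma}\label{rigid}
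Let $S\ni0$ be a closed set without caps. Let $U\in W^{1,p}_{\rm loc}(\R^N)$ be continuous, not identically zero, $p$-harmonic off $S$, and zero on $S$. Suppose that $\sup_{B_R}|U|\le R^\beta$ for $R\ge1$. Then there are $y_k\in S$, $\rho_k>0$, a constant $A\ne0$ and a line $\ell$ such that
\[
\rho_k^{-\beta}U(y_k+\rho_k\,\cdot)\longrightarrow A\dist(\cdot,\ell)^\beta\qquad\text{strongly in }W^{1,p}_{\rm loc}(\R^N).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{barrier}, applied on large balls, shows that $A=\sup|U|/\dist(\cdot,S)^\beta$ is finite. After changing the sign of $U$ if necessary, choose $x_k$ with $U(x_k)/\dist(x_k,S)^\beta\to A$. Let $y_k\in S$ be nearest to $x_k$, and let $\rho_k=|x_k-y_k|$. By Lemma~\ref{comp}, along a subsequence the rescaled functions converge to some $V$, and the sets $(S-y_k)/\rho_k$ converge to a set $S'$ without caps. With $d=\dist(\cdot,S')$, we have $V\le Ad^\beta$, and the contact set $Z=\{V=Ad^\beta\}\setminus S'$ is nonempty.

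Let $G$ be a component of $\R^N\setminus S'$ that meets $Z$. We show that $G\subset Z$ by Hopf's argument. At a point of $Z$, the $C^1$ function $V$ touches $A|\cdot-y|^\beta$ from below for some $y\in S'$. So $\nabla V\neq0$ there, and $V$ is smooth nearby. If $G\not\subset Z$, some closed ball $\overline{B_R(z)}\subset G$ meets $Z$ at exactly one point $x$, which lies on its boundary. Put $w=e^{-k|\cdot-z|^2}-e^{-kR^2}$. Choose $k$ large, then a small ball $B$ centered at $x$, and then $\delta>0$ small. We get
\[
\Delta_p(V+\delta w)>0\ \text{ in }B,\qquad V+\delta w<Ad^\beta\ \text{ on }\partial B,\qquad V+\delta w=Ad^\beta\ \text{ at }x.
\]
So $Ad^\beta-V-\delta w$ has an interior minimum in $B$. This contradicts Lemma~\ref{distl}.

Thus $d$ is smooth and $\Delta_p(d^\beta)=0$ in $G$, that is, $\Delta d=(N-2)/d$. Equality in Lemma~\ref{distl} forces $D^2d=(I-n\otimes n-\tau\otimes\tau)/d$ at each point. Hence $v=d^2/2$ has Hessian $I-\tau\otimes\tau$. Both $\Delta v$ and $|D^2v|^2$ are constant, so
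\[
0=\Delta|D^2v|^2=2|D^3v|^2 .
\]
Therefore $v$ is a quadratic polynomial in $G$. Since $|\nabla v|^2=2v$, it equals $\frac12\dist(\cdot,\ell)^2$ for a line $\ell$. As $d>0$ in $G$ and $d=0$ on $\partial G$, we have $G\cap\ell=\emptyset$ and $\partial G\subset\ell$. The set $\R^N\setminus\ell$ is connected, so it equals $G$.
\end{proof}

\subsection{Better competitor and absence of loops}

\begin{lemma}\label{bend}
Let $\sigma_0$ be the flux of $A\dist(\cdot,\ell)^\beta$, where $A\neq0$ and $\ell$ is a line. There is $X\in C_c^\infty(\R^N;\R^N)$ with $Q(\sigma_0,X)<0$.
\end{lemma}

\begin{proof}
We may take $\ell=\R e_N$ and $\sigma_0=\varrho^{2-N}n$, where $\varrho=\dist(\cdot,\ell)$ and $n=\nabla\varrho$. Then $|\sigma_0|^{p'}\varrho^{N-2}=\varrho^{\beta-1}$. Fix $0\ne\phi\in C_c^\infty(\R)$, and a smooth cut-off $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R>2$, consider the shear
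\[
X_R=\chi(\varrho/R)\,\phi(x_N)\,e_1 .
\]
Its differential $M$ satisfies $Mn=R^{-1}\chi'\phi\,e_1$, $\tr M=R^{-1}\chi'\phi\,n_1$ and $\tr(M^2)=(\tr M)^2$. Hence $|Q(\sigma_0,X_R)|\le CR^{\beta-2}$.

Next let $\psi\in C_c^\infty(\{1<\varrho<2\})$. On its support $M=\phi'e_1\otimes e_N$, so $Mn=0$ and $\tr M=0$. The only cross term in $W_2$ therefore comes from the trace of the square:
\[
Q(\sigma_0,X_R+\delta\psi e_N)=Q(\sigma_0,X_R)+\frac\delta p\int|\sigma_0|^{p'}\phi'(x_N)\,\partial_1\psi+\delta^2Q(\sigma_0,\psi e_N).
\]
Since $N\ge3$, the function $\phi'(x_N)\,\partial_1|\sigma_0|^{p'}$ is not identically zero on $\{1<\varrho<2\}$. After integrating by parts, we can thus choose $\psi$ so that the middle integral is negative. We then take $\delta>0$ small, and finally $R$ large.
\end{proof}

Fix a point $y$ as in Lemma~\ref{point}(ii). We call a radius $r$ \textit{$\delta$-good} if $r<\delta^2$ and
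\[
m(y,Rr)\le R^{\beta+\delta}m(y,r)\qquad\text{for }1\le R\le1/\delta .
\]

\begin{lemma}\label{good}
There is $\delta>0$ such that, for every $\delta$-good $r$, some smooth $1$-Lipschitz field $X$ with $\supp X\subset B_{r/\delta}(y)$ satisfies $Q(\sigma,X)\le-\delta\,r^{N-p}m(y,r)^p$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for some $\delta_n\to0$ and some $\delta_n$-good radii $r_n$. By~\eqref{rates}, $r_n^\kappa/m(y,r_n)\to0$. By Lemma~\ref{comp}, a subsequence of $u(y+r_n\,\cdot)/m(y,r_n)$ converges strongly in $W^{1,p}_{\rm loc}(\R^N)$ to some $U$ with $\sup_{B_1}|U|=1$. By Lemma~\ref{point}(ii) and the choice of $r_n$, Lemma~\ref{rigid} applies to $U$.

The sign of $Q$ is preserved by rescaling, and $Q$ is continuous in the flux. So Lemma~\ref{bend} gives a smooth compactly supported $Y$, which we may take $1$-Lipschitz, with $Q(|\nabla U|^{p-2}\nabla U,Y)<0$. For $X_n=r_nY((\cdot-y)/r_n)$, the ratio $Q(\sigma,X_n)/(r_n^{N-p}m(y,r_n)^p)$ converges to this negative number. This is a contradiction for large $n$.
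\end{proof}

\begin{proof}[Proof of Proposition~\ref{price} when $\Sigma$ is degenerate]
Fix $a$ with $\beta/(1+\kappa_0)<a<\beta$, and let $y$ and $\delta$ be as above. We claim that for every small $\eps>0$ there is a deformation $\Phi_t$, supported in a ball around $y$ whose radius tends to zero with $\eps$, such that
\begin{equation}\label{buy}
\Hh(\Phi_t(\Sigma))\le\Hh(\Sigma)+\eps,\qquad\I(\sigma_t)\le\I(\sigma)-\eps^{1+a}.
\end{equation}

Define $\rho$ by $\eps=\rho^{1+\kappa_0}$, and let $s$ maximize $s^{-\beta-\delta}m(y,s)$ on $[\rho,s_0]$, where $s_0>0$ is small and fixed. By~\eqref{rates}, the maximum is at least $\rho^{-\delta+o(1)}$ as $\eps\to0$. Hence $s\to0$ and, by~\eqref{rates} again, $s=\rho^{1+o(1)}$. In particular $s$ is $\delta$-good for small $\eps$.

Let $X$ be the field of Lemma~\ref{good}, supported in $B=B_{s/\delta}(y)$. If $\tau$ denotes the unit tangent of $\Sigma$, the area formula gives
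\[
\Hh(\Phi_t(\Sigma))\le\Hh(\Sigma)+t\int_\Sigma\tau\cdot DX\,\tau\,d\Hh+\frac{t^2}2\Hh(\Sigma\cap B).
\]
Choose $t$ with $t^2=\eps/\Hh(\Sigma\cap B)$, and with the sign that makes the linear term nonpositive. This proves the first inequality in~\eqref{buy}.

By~\eqref{rates} and~\eqref{cacc}, we have $t^2=\rho^{\kappa_0+o(1)}$ and $E(y,s/\delta)\le\rho^{1+\beta+o(1)}$. So~\eqref{second}, \eqref{free} and Lemma~\ref{good} yield
\[
\I(\sigma_t)-\I(\sigma)\le\rho^{1+\beta}\Big(-\rho^{\kappa_0+o(1)}+\rho^{\frac32\kappa_0+o(1)}+\rho^{(p-\frac12)\kappa_0+o(1)}\Big)=-\eps^{1+\frac{\beta}{1+\kappa_0}+o(1)} .
\]
This proves the claim.

Now let $\Sigma'$ be a competitor in $B_r(x)$ with $\eps=\Hh(\Sigma)-\Hh(\Sigma')>0$, and take $\sigma'$ from Lemma~\ref{surg}. If $r$ is small, so is $\eps$, uniformly in $x$ and $\Sigma'$. Thus, for one of the two points $y$ of Lemma~\ref{point}(ii), the deformation in~\eqref{buy} is supported outside $B_{2r}(x)$. It then changes the length and the energy of $(\Sigma',\sigma')$ exactly as it changes those of $(\Sigma,\sigma)$. Hence $\Hh(\Phi_t(\Sigma'))\le L$, and minimality gives
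\[
\I(\sigma)\le\I(\sigma_t')\le\I(\sigma)+CE(x,2r)-\eps^{1+a}.\qedhere
\]
\end{proof}

We return to a general minimizer. For the rest of the paper we fix $b$ and $\alpha>0$ such that
\begin{equation}\label{b}
\gamma<b<\min\{\beta,\kappa\},\qquad N-p+pb=(1+a)(1+2\alpha).
\end{equation}
If $a=0$, any $b$ in this interval will do. In the degenerate case $\kappa>\beta>a$, and we take $b$ close to $\beta$. By~\eqref{pr} and~\eqref{cacc}, if $m(x,r)\le Cr^b$ for all small $r$, then for all small $r$
\begin{equation}\label{almost}
\Hh(\Sigma)\le\Hh(\Sigma')+Cr^{1+2\alpha}\qquad\text{for every competitor $\Sigma'$ in }B_r(x).
\end{equation}

\begin{theorem}\label{tree}
In both cases, $\Sigma$ is a tree.
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ contains a loop, and take $x$ and $r_n$ from Lemma~\ref{noncut}. The point $x$ may lie on $\partial\Omega$. The blow-ups at $x$ converge to a line, so Lemma~\ref{decay} applies at all small scales and $m(x,r)\le Cr^b$. The set $\Sigma\setminus B_{r_n}(x)$ is a competitor in $B_{r_n}(x)$. Thus~\eqref{low} and~\eqref{almost} give $r_n\le Cr_n^{1+2\alpha}$, which is false for large $n$.
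\end{proof}

\section{Ahlfors regularity and the singular set}\label{s4}

\subsection{Growth of the state function and Ahlfors regularity}

When $\Omega$ is Lipschitz, we fix a Lipschitz retraction $\Pi$ from a neighborhood of $\overline\Omega$ onto $\overline\Omega$.

\begin{proposition}\label{growth}
For every compact $\Omega'\subset\Omega$, we have $m(x,r)\le Cr^\gamma$ and $E(x,r)\le Cr$ for $x\in\Sigma\cap\Omega'$ and small $r$. In Case 1 with $\Omega$ Lipschitz, this holds for all $x\in\Sigma$.
\end{proposition}

\begin{proof}
Let $T$ be the segment of Lemma~\ref{spike}. Put $\Sigma_1=\Sigma\cup T$, or $\Sigma_1=\Sigma\cup\Pi(T)$ for the last assertion. By that lemma and~\eqref{cacc}, it suffices to show that $\Cc(\Sigma)-\Cc(\Sigma_1)\le Cr$. In Case 1 this follows at once from minimality.

In Case 2, if $\Sigma$ has no cap in $\Omega$, Lemma~\ref{decay} gives the stronger bound $m(x,r)\le Cr^b$. Otherwise, Lemma~\ref{retract} provides a fixed field $X$, supported in $\Omega$, with $\Hh(\Phi_t(\Sigma))\le\Hh(\Sigma)-ct$. For $t=4r/c$ we have $\Hh(\Phi_t(\Sigma_1))\le L$. The flux $\sigma_1$ of $\Sigma_1$ is bounded in $L^{p'}$, since $\I(\sigma_1)\le\I(\sigma)$. So~\eqref{first} gives $\Cc(\Sigma)\le\I((\sigma_1)_t)\le\Cc(\Sigma_1)+Cr$.
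\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The lower bound is~\eqref{low}. For the points $x$ under consideration and small $r$, a competitor in $B_r(x)$ saves a length at most $Cr$. This follows from Propositions~\ref{price} and~\ref{growth} if $\Sigma$ is not degenerate, and from Lemma~\ref{point}(i) and~\eqref{almost} if it is. We conclude with the grid construction of Paolini and Stepanov~\cite{PS}.

Let $l(r)=\Hh(\Sigma\cap B_r(x))$, and let $k(r)\ge1$ be the number of points of $\Sigma\cap\partial B_r(x)$. By the coarea inequality, $k(r)\le l'(r)<\infty$ for almost every $r$. Join these points to a grid of mesh about $rk^{-1/N}$ in the circumscribed cube, and project onto $\overline{B_r(x)}$. This gives a continuum $G\subset\overline{B_r(x)}$ which contains them and has length at most $Crk^{1-1/N}$. Near $\partial\Omega$, replace $G$ by $\Pi(G)$.

The set $(\Sigma\setminus B_r(x))\cup G$ is a competitor in $B_{Cr}(x)$. Therefore
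\[
l(r)\le Crk(r)^{1-1/N}+Cr\le Cr\,l'(r)^{1-1/N}.
\]
Equivalently, the nondecreasing function $-l^{-1/(N-1)}$ has derivative at least $cr^{-N/(N-1)}$ almost everywhere. Integrating over $(r,2r)$ gives $l(r)^{-1/(N-1)}\ge cr^{-1/(N-1)}$, that is, $l(r)\le Cr$. Larger radii are covered by the finiteness of $\Hh(\Sigma)$.

In Case 1 with $\Omega$ Lipschitz, the argument works for $r\le c\diam\Sigma$, with $c$ and $C$ depending only on the data. Covering $\Sigma$ by a bounded number of such balls gives $\Hh(\Sigma)\le C\diam\Sigma$. So the constant is independent of $\Sigma$ for all $r$.
\end{proof}

\subsection{Regular points and the size of the singular set}

\begin{lemma}\label{arcs}
Let $x_0\in\Sigma\cap\Omega$, and suppose that~\eqref{almost} holds uniformly for $x\in\Sigma$ near $x_0$. Then near $x_0$ the set $\Sigma$ is a $C^{1,\alpha}$ arc or a triple junction, as in Theorem~\ref{main}(iii).
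\end{lemma}

\begin{proof}
By Theorem~\ref{tree}, $\Sigma$ is a dendrite. It has no endpoint near $x_0$. Indeed, removing a small neighborhood $V$ as in Section~\ref{trees} would give $\diam V\le\Hh(V)\le C(\diam V)^{1+2\alpha}$.

Choose a small $r$ for which $\Sigma\cap\partial B_r(x_0)$ is finite. Every point of $\Sigma\cap B_r(x_0)$ lies on an arc joining two endpoints, and hence on an arc joining two points of this finite set. There are finitely many arcs of the latter kind, and their union lies in a finite tree. So near $x_0$ the set $\Sigma$ consists of $k\ge2$ arcs meeting only at $x_0$.

Let $g:J\to\Sigma$ be the arclength parametrization of a short subarc with no branch point in its interior, and let $l$ be the length of its chord. Replacing the subarc by the chord in~\eqref{almost} gives
\[
\int_J\Big|g'-\frac1{|J|}\int_Jg'\Big|^2=|J|-\frac{l^2}{|J|}\le2(|J|-l)\le C|J|^{1+2\alpha}.
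\]
By Campanato's criterion, the arcs are $C^{1,\alpha}$ up to $x_0$. If $k=2$, so is their union.

If two arcs met at an angle smaller than $120$ degrees, replacing their initial pieces of length $r$ by a Steiner tripod would save a length $cr$. This contradicts~\eqref{almost}. So the unit tangents $\tau_i$ at $x_0$ satisfy $0\le|\sum_i\tau_i|^2\le k-k(k-1)/2$. Thus $k\le3$, and for $k=3$ all angles equal $120$ degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
If $\Sigma$ is degenerate, Lemmas~\ref{point}(i) and~\ref{arcs} give the result with $K=\emptyset$. So assume that it is not, and $a=0$. Take $\theta$ and $\eta$ from Lemma~\ref{decay} for the exponent $b$ in~\eqref{b}.

Suppose that $B_r(x)\subset\Omega$, $r\le r_0$, and that $\Sigma$ has an $\eta$-cap in $B_{r/4}(x)$. Lemma~\ref{retract} gives a competitor in $B_{r/4}(x)$ that saves a length $cr$. By~\eqref{pr} and~\eqref{cacc}, $m(x,r)\ge\eps_0r^\gamma$ for a fixed $\eps_0>0$. Consequently, $m(x,r)<\eps_0r^\gamma$ implies~\eqref{step}. Since $b,\kappa>\gamma$, after decreasing $r_0$ it also implies $m(x,\theta r)<\eps_0(\theta r)^\gamma$. By iteration,
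\begin{equation}\label{epsreg}
m(x,r)<\eps_0r^\gamma\quad\Longrightarrow\quad m(x,\rho)\le C_r\,\rho^b\ \text{ for all }\rho\le r.
\end{equation}

Define
\[
K=\Big\{x\in\Sigma\cap\Omega:\ m(x,2r)\ge\eps_0r^\gamma\ \text{ for all }r<\min\{r_0,\tfrac13\dist(x,\partial\Omega)\}\Big\}.
\]
If $x_0\in(\Sigma\cap\Omega)\setminus K$, there is $r$ such that~\eqref{epsreg} applies at every $x\in\Sigma\cap B_r(x_0)$. None of these points is in $K$, so $K$ is closed in $\Omega$. Moreover~\eqref{almost} holds uniformly near $x_0$, and Lemma~\ref{arcs} applies.

It remains to estimate the size of $K$. We claim that, for $x\in K\cap\Omega'$ and small $r$,
\begin{equation}\label{mass}
\mu(B_{2r}(x))\ge c\,r^{N-p+(p-1)\gamma}=c\,r^{(N-1)/p}.
\end{equation}
Otherwise there are $x_n\in K\cap\Omega'$ and $r_n\to0$ with $\mu(B_{2r_n}(x_n))=o(r_n^{(N-1)/p})$. The functions $v_n=r_n^{-\gamma}u(x_n+r_n\,\cdot)$ are bounded in $B_2$ by Proposition~\ref{growth}. Let $U$ be a limit given by Lemma~\ref{comp}. Then $U(0)=0$, and $\sup_{B_1}|U|>0$ by the definition of $K$. Rescaling the identity $\Delta_p|u|=\mu-f\sgn u$ and passing to the limit shows that $|U|$ is $p$-harmonic in $B_2$. This contradicts the strong maximum principle, and proves~\eqref{mass}.

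Since $\mu$ is finite, \eqref{mass} shows that a maximal $4r$-separated subset of $K\cap\Omega'$ has at most $Cr^{-(N-1)/p}$ points. This gives the covering bound.
\end{proof}

\appendix

\section{Technical proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{surg}]
Write $B=B_{2r}(x)$. Let $\zeta\in C_c^\infty(B)$ equal $1$ near $\overline{B_r(x)}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le2/r$. For $\varphi\in C_c^\infty(\Omega\setminus\Sigma')$ we have $(1-\zeta)\varphi\in C_c^\infty(\Omega\setminus\Sigma)$. Hence
\[
\mathcal R(\varphi):=\int(\sigma\cdot\nabla\varphi-f\varphi)=\int_B\big(\sigma\cdot\nabla(\zeta\varphi)-f\zeta\varphi\big).
\]
The function $\varphi$ vanishes somewhere on each sphere $\partial B_t(x)$ with $r<t<2r$. Also $q'<Np/(N-1)$, which is below the Sobolev exponent. So~\eqref{sph} and the Sobolev--Poincar\'e inequality give
\[
\|\varphi\|_{L^s(B)}\le Cr^{1-N/p+N/s}\|\nabla\varphi\|_{L^p(B)}\qquad\text{for }s\in\{p,q'\}.
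\]
Since $r^{1-N/p+N/q'}=F(r)^{1/p'}$, it follows that $|\mathcal R(\varphi)|\le CE(x,2r)^{1/p'}\|\nabla\varphi\|_{L^p(B)}$. By the Hahn--Banach theorem, $\mathcal R(\varphi)=\int_B\xi\cdot\nabla\varphi$ for a field $\xi$ with $\int_B|\xi|^{p'}\le CE(x,2r)$. Take $\sigma'=\sigma-\xi\mathbf 1_B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{def}]
The map $\Phi_t$ is a bi-Lipschitz homeomorphism of $\R^N$. It is the identity outside $\supp X$, and so it preserves $\Omega$. Set
\[
P_t\xi=\frac{D\Phi_t\,\xi}{\det D\Phi_t}\circ\Phi_t^{-1},\qquad
\xi_t=\int_0^t\frac{fX}{\det D\Phi_s}\circ\Phi_s^{-1}\,ds,\qquad\sigma'_t=P_t\sigma'-\xi_t .
\]
For $\varphi\in C_c^\infty(\Omega\setminus\Phi_t(\Sigma'))$, changes of variables give
\[
\int P_t\sigma'\cdot\nabla\varphi=\int\sigma'\cdot\nabla(\varphi\circ\Phi_t)=\int f\,\varphi\circ\Phi_t=\int f\varphi+\int\xi_t\cdot\nabla\varphi .
\]
So the new pair is admissible.

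Write $\xi_t=tP_tg_t$. The field $g_t$ is supported in $\supp X$, does not depend on $\sigma'$, and satisfies $\|g_t\|_{p'}\le C\|fX\|_{p'}$. By density of continuous functions, $g_t\to fX$ in $L^{p'}$ as $t\to0$. One more change of variables gives
\[
\I(\sigma_t')=\int W(tDX,\sigma'-tg_t).
\]
This proves the assertion on the dependence on $\sigma'$. Since $p'<2$, we have
\[
\big|\partial_\xi W(A,\xi)-|\bar\xi|^{p'-2}\bar\xi\big|\le C|A||\xi|^{p'-1}+C|\xi-\bar\xi|^{p'-1}.
\]
Together with H\"older's inequality and the expansion of $W$, this gives~\eqref{first}.

Finally, if $\supp X\subset B_r(x)$, then $|X|\le r$ and $\|g_t\|_{p'}\le CF(r)^{1/p'}$. Replacing $\sigma'-tg_t$ by $\sigma'$ in the last integral therefore changes it by at most $C|t|E'^{\,1/p}F(r)^{1/p'}$. The expansion of $W$ now gives~\eqref{second}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{barrier}]
Let $d=\dist(\cdot,S)$ and $g(t)=t^\beta-\beta t/2$. On $(0,1)$ we have
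\[
g'(t)\ge\frac\beta2t^{\beta-1},\qquad(p-1)g''(t)+\frac{N-2}tg'(t)=-\frac{\beta(N-2)}{2t}.
\]
Fix $x_0\in S\cap B_{1/4}$ and put $\phi=16|\cdot-x_0|^2$. We claim that $h\le Mg(d)+\phi$ in $\overline{B_{1/4}(x_0)}$, for $M=M(N,p)$ large.

The inequality holds on $S$ and on the boundary of this ball. If it fails, $h-Mg(d)-\phi$ has a positive maximum $k$ at an interior point $x\notin S$. Take $y\in S\cap B_1$, $\rho$ and $n$ as in Lemma~\ref{distl}. The function $h-Mg(|\cdot-y|)-\phi$ also has a local maximum at $x$. So
\[
\nabla h(x)=Mg'(\rho)n+\nabla\phi(x),\qquad|\nabla\phi(x)|\le8 .
\]
For large $M$ this gradient is nonzero, and $h$ is smooth near $x$. With $\nu=\nabla h(x)/|\nabla h(x)|$ and $s^2=1-(\nu\cdot n)^2$, we have $|s|\le C\rho^{1-\beta}/M$.

The function $\psi=g^{-1}((h-\phi-k)/M)$ touches $d$ from below at $x$. By Lemma~\ref{distl}, $\Delta\psi\le(N-2)/\rho$ and $\partial_{\nu\nu}\psi\le s^2/\rho$ there. As $p>2$, we obtain at $x$
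\begin{align*}
0=\Delta h+(p-2)\partial_{\nu\nu}h
&\le M\Big[\frac{g'(\rho)}\rho\big(N-2+(p-2)s^2\big)+g''(\rho)\big(p-1-(p-2)s^2\big)\Big]+C\\
&\le-\frac{M\beta(N-2)}{2\rho}+\frac C{M\rho^{\beta}}+C .
\end{align*}
Since $\rho<1$, $\beta<1$ and $N\ge3$, the right side is negative for large $M$. This proves the claim.

Given $x\in B_{1/8}$, apply the claim to $h$ and $-h$, with $x_0$ a point of $S$ nearest to $x$. We get $|h(x)|\le Md(x)^\beta+16d(x)^2$, which proves the lemma.
\end{proof}

\end{document}
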